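# A Short Proof of the Feedback Scaling Law for MIMO Relaying Broadcast Channels

Claude

*Autonomous unpublished manuscript*

*Abstract*—Xu, Dong, and Lu bounded the rate that a linearly precoded MIMO relay downlink loses when both hops use quantized feedback. From this bound they derived a law for scaling the feedback with the transmit powers. We give a short proof of both results. The phase of a singular vector is uniform and has no effect on its quantization, so a single average over this phase controls the received power. Only second moments remain to be computed. The argument needs no eigenvalue calculation and no distribution of the quantization error. It gives a smaller bound, and it establishes the prescribed rate gap above an explicit signal-to-noise ratio (SNR) threshold without neglecting any term. The constants of the original work rest on an approximate formula for the mean quantization error. We show that one extra bit per vector makes them rigorous for random codebooks, and that this bit cannot always be omitted.

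## I. INTRODUCTION

Multi-antenna relays allow a base station (BS) to serve several distant users at once, provided that the transmitters have accurate channel state information (CSI). When CSI arrives over finite-rate feedback links, the designer must know how many bits keep the rate close to its perfect-CSI value.

For a single hop, Jindal [2] bounded the loss of zero-forcing by the logarithm of one plus the mean interference. Bounds of this type that include training are given in [3]. The mean error of random vector quantization (RVQ) is computed in [4], and the simpler quantization cell approximation is used in [5]. For two hops, limited feedback with one destination is studied in [6] and [7]. The multiuser case is due to Xu, Dong, and Lu [1], and a version with channel estimation errors appears in [8].

Let the BS and the relay have $M$ and $N$ antennas and powers $P_1$ and $P_2$. The main result of [1] consists of a rate loss bound [1, Theorem 1] and its consequence [1, Theorem 3]: at high SNR, the loss per user is at most $\frac12\log b$ if the numbers of feedback bits on the two hops satisfy

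$$\frac{B_1}{M-1}=\log_2P_2-\log_2\Big(M+\frac N{P_1}\Big)+\alpha \tag{1}$$

and

$$\frac{B_2}{N-1}=\log_2P_2+\alpha,\qquad \alpha=\log_2\frac{2(N-1)}{N(b-1)}. \tag{2}$$

The difficulty absent from [2] is that the quantized BS precoder mixes the streams before they reach the relay, so unwanted paths may cancel the wanted one. In [1] this is handled by computing the spectrum of a difference of two projections and then bounding a generalized Rayleigh quotient. The interference is evaluated through beta distributions and a matrix expectation. The contributions of this paper are as follows.

- We replace the spectral argument by the fact that, averaged over a uniform phase, an unwanted path cannot lower the logarithm of the received power. The interference follows from symmetry alone. The whole proof of the rate loss bound is in Appendices A and B.
- We obtain (1) and (2) for all sufficiently high SNRs. The derivation in [1] discards an $O(1)$ term at this step.
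- Our bound depends on the quantizers only through their mean errors. With the values adopted in [1], it gives the results of [1] with the same constants. We also determine what happens for exact RVQ.

The separation of received power from interference, and the use of Jensen's inequality on the latter, come from [2] and [1]. The moment identities in Lemma 2 also appear in [1], [2], and [5], and are reproved here. The phase inequality is the classical submean property of subharmonic functions. A related monotonicity property of Rician channels is proved in [9] by a different method. What we add is the use of the phase inequality on the singular vectors. The rate ceiling for fixed feedback [1, Theorem 2] is a separate result and is not considered.

Sections II and III describe the system and the feedback. Section IV bounds the rate loss, Section V derives the scaling law, and Section VI concludes.

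## II. SYSTEM MODEL

We use the model of [1]. An $M$-antenna BS serves $N$ single-antenna users through an $N$-antenna amplify-and-forward relay, where $M\ge N\ge2$. The BS-to-relay channel $\mathbf H\in\mathbb C^{N\times M}$ and the relay-to-user channels $\mathbf g_1,\dots,\mathbf g_N\in\mathbb C^N$ have independent $\mathcal{CN}(0,1)$ entries. With BS precoder $\mathbf W$ and relay precoder $\mathbf F$, user $k$ receives

$$y_k=\sqrt{\rho_1\rho_2}\,\mathbf g_k^H\mathbf F\mathbf H\mathbf W\mathbf x+\sqrt{\rho_2}\,\mathbf g_k^H\mathbf F\mathbf n+z_k .$$

The symbols and the noises are independent and have unit variance, and $x_k$ is intended for user $k$. As in [1], the scaling factors with either perfect or quantized CSI are

$$\rho_1=\frac{P_1}N,\qquad \rho_2=\frac{P_2}{MP_1+N}.$$

We write

$$\rho=\rho_1\rho_2=\frac{P_2}{N(M+N/P_1)},\qquad s=M\rho . \tag{3}$$

Note that $N(\rho_2+s)=P_2$. The effective SNR $s$ tends to infinity whenever $P_2\to\infty$ and $P_1$ stays bounded away from zero.

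## III. LINEAR PRECODING AND QUANTIZED FEEDBACK

### A. The Precoders

Let $\mathbf H=\mathbf U\boldsymbol\Sigma\mathbf V^H$ be a thin singular value decomposition. As in [1], the singular values $\sigma_1,\dots,\sigma_N$ are unordered, and $\mathbf V$ consists of the first $N$ columns of a Haar unitary matrix $[\mathbf v_1\cdots\mathbf v_M]$ independent of $\boldsymbol\Sigma$. Since $\sum_i\sigma_i^2=\|\mathbf H\|_F^2$, we have $\mathbb E\sigma_i^2=M$.

The BS learns unit vectors $\hat{\mathbf v}_j$ that quantize the $\mathbf v_j$, and the relay learns unit vectors $\hat{\mathbf g}_k$ that quantize the $\mathbf g_k$. The precoders are

$$\mathbf W=\widehat{\mathbf V}=[\hat{\mathbf v}_1\cdots\hat{\mathbf v}_N],\qquad \mathbf F=[\hat{\mathbf f}_1\cdots\hat{\mathbf f}_N]\,\mathbf U^H,$$

where $\hat{\mathbf f}_j$ is a unit vector orthogonal to every $\hat{\mathbf g}_i$ with $i\ne j$. Perfect CSI is the case $\hat{\mathbf v}_j=\mathbf v_j$ and $\hat{\mathbf g}_k=\tilde{\mathbf g}_k:=\mathbf g_k/\|\mathbf g_k\|$.

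Fix a user $k$ and put

$$a_i=\hat{\mathbf f}_i^H\mathbf g_k,\qquad \mathbf u=\sum_{i=1}^N\sigma_ia_i\mathbf v_i .$$

The signal-to-interference-plus-noise ratio of this user is

$$\gamma_k^Q=\frac{\rho|\hat{\mathbf v}_k^H\mathbf u|^2}{I_0+J}, \tag{4}$$

where

$$I_0=1+\rho_2|a_k|^2,\qquad J=\sum_{j\ne k}\big(\rho_2|a_j|^2+\rho|\hat{\mathbf v}_j^H\mathbf u|^2\big). \tag{5}$$

Let $\gamma_k^P$ denote the same ratio under perfect CSI, in which case $J=0$. Transmission occupies two time slots, so the rate loss per user is

$$\Delta R=\tfrac12\mathbb E\log(1+\gamma_k^P)-\tfrac12\mathbb E\log(1+\gamma_k^Q).$$

### B. The Quantizers

We need only the following symmetries.

- **(A1)** $\hat{\mathbf v}_j=q_j(\mathbf v_j)$, where the possibly random maps $q_j$ are independent of the channels and are either all equal or i.i.d. They ignore phase: $q_j(\omega\mathbf v)=q_j(\mathbf v)$ for $|\omega|=1$.
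- **(A2)** The pairs $(\mathbf g_k,\hat{\mathbf g}_k)$ are i.i.d. and independent of the first hop and its quantizers. Their law is unchanged when one unitary map is applied to both vectors, and $\|\mathbf g_k\|$ is independent of $(\tilde{\mathbf g}_k,\hat{\mathbf g}_k)$.

Both hold for the nearest-codeword rule of [1] with RVQ codebooks. As in [2], different users have independent codebooks, so that zero-forcing is almost surely defined. The quantization errors and their means are

$$\epsilon_j=1-|\mathbf v_j^H\hat{\mathbf v}_j|^2,\quad \tau_k=1-|\tilde{\mathbf g}_k^H\hat{\mathbf g}_k|^2,\quad \bar\epsilon=\mathbb E\epsilon_j,\quad \bar\tau=\mathbb E\tau_k .$$

We say that the feedback has *accuracy* $(B_1,B_2)$ if

$$\bar\epsilon\le\frac{M-1}M2^{-\frac{B_1}{M-1}},\qquad \bar\tau\le\frac{N-1}N2^{-\frac{B_2}{N-1}} . \tag{6}$$

Equality in (6) is how [1, Eq. (75)] converts bits into errors. It is exact in the cell model of [5]. In dimension $m+1$, that model is realized by choosing the first vector of an i.i.d. uniform sequence whose error is at most $2^{-B/m}$, and this rule also satisfies (A1) and (A2). Exact RVQ is treated in Section V-B.

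## IV. RATE LOSS ANALYSIS

Let $\mathbf Q=\mathbf V^H\widehat{\mathbf V}\widehat{\mathbf V}^H\mathbf V$, and define

$$D=\frac{N-1}{M-1}\,s\bar\epsilon+P_2\bar\tau,\qquad X=\frac{\|\mathbf g_k\|^2}N . \tag{7}$$

A quotient with zero denominator is read as $+\infty$.

*Theorem 1:* Under (A1) and (A2), for all $P_1,P_2>0$,

$$2\Delta R\le\min\Big\{\log\Big(1+\mathbb E\frac{\epsilon_k}{Q_{kk}}\Big),\ \bar\epsilon\log(1+s)\Big\}+\mathbb E\log(1+DX). \tag{8}$$

In particular, feedback of accuracy $(B_1,B_2)$ gives the bound of [1, Theorem 1]:

$$\begin{aligned}\Delta R\le{}&\frac12\log\Big(1+\mathbb E\frac{\sqrt{\epsilon_k}}{\lambda_{\min}(\mathbf Q)}\Big)\\&+\frac12\log\Big(1+\rho_2(N-1)\big(\rho_12^{-\frac{B_1}{M-1}}+(1+\rho_1M)2^{-\frac{B_2}{N-1}}\big)\Big).\end{aligned} \tag{9}$$

*Proof:* See Appendix B. ∎

The bound (8) is always finite, whereas (9) need not be. Suppose that $M\ge3$ and that all columns of $\mathbf V$ share one RVQ codebook. With positive probability, one codeword lies near $(\mathbf v_1+\mathbf v_2)/\sqrt2$ and all others lie near $\mathbf v_3$. Then $\hat{\mathbf v}_1=\hat{\mathbf v}_2$ and $\mathbf Q$ is singular, so the first term of (9) is infinite. We therefore derive the scaling law from (8).

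## V. CONTROL OF THE FEEDBACK QUALITY

### A. The Scaling Law

Since $X$ has mean one and is not constant, strict concavity gives, for every $b>1$,

$$\kappa:=\log b-\mathbb E\log\big(1+(b-1)X\big)>0 .$$

This constant depends only on $b$ and $N$. The next theorem is [1, Theorem 3] with "high SNR" made explicit.

*Theorem 2:* Let $b>1$. Assume (A1) and (A2), and let the feedback have accuracy $(B_1,B_2)$, where $B_1$ and $B_2$ are at least the values in (1) and (2). Then $\Delta R\le\frac12\log b$ whenever

$$\frac{\log(1+s)}s\le\frac{2(N-1)\kappa}{(M-1)(b-1)}, \tag{10}$$

and hence for all $s$ above a threshold that depends only on $M$, $N$, and $b$.

*Proof:* Substituting (1)–(3) and (6) into (7) shows that each of the two terms of $D$ is at most $(b-1)/2$. Thus

$$D\le b-1,\qquad \bar\epsilon\le\frac{(M-1)(b-1)}{2(N-1)s}.$$

By (10), $\bar\epsilon\log(1+s)\le\kappa$. Therefore (8) gives $2\Delta R\le\kappa+(\log b-\kappa)=\log b$. ∎

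### B. Random Codebooks

The following lemma uses the standard RVQ error distribution [2], [4]. It shows that RVQ with $\lceil B_1\rceil+1$ and $\lceil B_2\rceil+1$ bits has accuracy $(B_1,B_2)$. Theorems 1 and 2 thus apply to these codebooks with no approximation.

*Lemma 3:* In $\mathbb C^{m+1}$, RVQ with $n\ge2^{B+1}$ codewords has mean error at most $\frac m{m+1}2^{-B/m}$.

*Proof:* The error of one uniform codeword has distribution function $t^m$ on $[0,1]$. The mean of the smallest of $n$ such errors is

$$\int_0^1(1-t^m)^n\,dt\le\int_0^\infty e^{-nt^m}dt=\frac m{m+1}\,\Gamma\Big(2+\frac1m\Big)\,n^{-1/m}.$$

Log-convexity of $\Gamma$ on $[2,3]$ gives $\Gamma(2+1/m)\le2^{1/m}$. ∎

The extra bit is not an artifact of the proof. If (6) is dropped and (1) and (2) are read as literal RVQ codebook sizes, the scaling law can fail.

*Proposition 1:* Let $M=N=2$, and use RVQ with the bit numbers (1) and (2) rounded up. For every $b>1$ sufficiently close to one, there is a sequence of powers $P_1,P_2\to\infty$ along which $\liminf\Delta R>\frac12\log b$.

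*Proof:* See Appendix C. The proposition is not used elsewhere. ∎

## VI. CONCLUSION

The rate loss bound and the feedback scaling law of [1] follow from one phase average and a computation of second moments. The resulting bound is finite for every quantizer satisfying (A1) and (A2), and it yields the target gap above an explicit SNR threshold. The original constants hold under the error formula adopted in [1], and they hold for exact RVQ with one more bit per vector.

## APPENDIX A
## PRELIMINARIES ON PHASES AND MOMENTS

*Lemma 1:* If $\mathbf x,\mathbf y\in\mathbb C^N$ and $\omega$ is uniform on the unit circle, then

$$\mathbb E_\omega\log(1+\|\omega\mathbf x+\mathbf y\|^2)\ge\log(1+\|\mathbf x\|^2).$$

*Proof:* Put $A=1+\|\mathbf x\|^2$. The Cauchy–Schwarz inequality for $(1,\mathbf x)$ and $(1,\mathbf x+\bar\omega\mathbf y)$ gives

$$A\,(1+\|\omega\mathbf x+\mathbf y\|^2)\ge|A+\bar\omega\,\mathbf x^H\mathbf y|^2 .$$

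Take logarithms and average. By Jensen's formula [10], $\mathbb E_\omega\log|A+\bar\omega c|=\log\max\{A,|c|\}\ge\log A$ for every $c\in\mathbb C$. ∎

*Lemma 2:* The variable $|a_k|^2$ is exponential with mean one, and

$$\mathbb E|a_j|^2=\frac{N\bar\tau}{N-1}\quad(j\ne k),\qquad p_{ij}:=\mathbb E|\mathbf v_i^H\hat{\mathbf v}_j|^2=\frac{\bar\epsilon}{M-1}\quad(i\ne j).$$

*Proof:* The line spanned by $\hat{\mathbf f}_k$ is determined by the other users, so it is independent of the Gaussian vector $\mathbf g_k$. This gives the first claim.

Given all the $\hat{\mathbf g}_i$, the law of $\mathbf g_k$ is invariant under unitary maps that fix $\hat{\mathbf g}_k$. Its energy $\|\mathbf g_k\|^2\tau_k$ in $\hat{\mathbf g}_k^\perp$, which has mean $N\bar\tau$, is therefore shared equally on average by any $N-1$ orthonormal directions of that space. For $j\ne k$, one of them can be taken to be $\hat{\mathbf f}_j$.

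Given $\mathbf v_j$ and $\hat{\mathbf v}_j$, the other $M-1$ columns of the Haar matrix are exchangeable. By Parseval's identity, their values of $|\mathbf v_i^H\hat{\mathbf v}_j|^2$ sum to $\epsilon_j$. ∎

## APPENDIX B
## PROOF OF THEOREM 1

The three objects $(\mathbf V,\widehat{\mathbf V})$, $\boldsymbol\Sigma$, and $\mathbf a=(a_1,\dots,a_N)$ are independent. By Haar invariance and (A1), their joint law is unchanged when one column of $\mathbf V$ is multiplied by a phase and $\widehat{\mathbf V}$ is left as it is. We call this *phase invariance*.

Put $\gamma=\rho\sigma_k^2|a_k|^2/I_0$. Lemma 2 applies to perfect CSI as well, so $\gamma$ has the law of $\gamma_k^P$. From (4), (5), and $I_0\ge1$,

$$1+\gamma_k^Q\ \ge\ \frac{I_0+\rho\|\widehat{\mathbf V}^H\mathbf u\|^2}{I_0+J}\ \ge\ \frac{1+\rho\|\widehat{\mathbf V}^H\mathbf u\|^2/I_0}{1+J}. \tag{11}$$

*The numerator.* By phase invariance, we may multiply the term $\sigma_ka_k\mathbf v_k$ of $\mathbf u$ by an independent uniform phase. Lemma 1 then removes all the other terms. Since $\|\widehat{\mathbf V}^H\mathbf v_k\|^2=Q_{kk}$, we obtain

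$$\mathbb E\log\big(1+\rho\|\widehat{\mathbf V}^H\mathbf u\|^2/I_0\big)\ge\mathbb E\log(1+\gamma Q_{kk}).$$

With (11), this gives

$$2\Delta R\le\mathbb E\log\frac{1+\gamma}{1+\gamma Q_{kk}}+\mathbb E\log(1+J). \tag{12}$$

Because $Q_{kk}\ge1-\epsilon_k$, we have

$$\frac{1+\gamma}{1+\gamma Q_{kk}}\le1+\frac{\epsilon_k}{Q_{kk}}\qquad\text{and}\qquad\frac{1+\gamma}{1+\gamma Q_{kk}}\le(1+\gamma)^{\epsilon_k}.$$

The second bound is Bernoulli's inequality $(1+\gamma)^{1-\epsilon_k}\le1+(1-\epsilon_k)\gamma$. Now $\epsilon_k$ is independent of $\gamma$, and $\mathbb E\gamma\le s$. By Jensen's inequality, the first term of (12) is at most the minimum in (8).

*The denominator.* Phase invariance makes the cross terms in $|\hat{\mathbf v}_j^H\mathbf u|^2$ vanish in expectation, so

$$\rho\,\mathbb E|\hat{\mathbf v}_j^H\mathbf u|^2=s\sum_{i=1}^Np_{ij}\,\mathbb E|a_i|^2 . \tag{13}$$

Sum over $j\ne k$ and use Lemma 2. The index $i=k$ contributes $s\frac{N-1}{M-1}\bar\epsilon$. For $i\neq k$ we have $\sum_{j\ne k}p_{ij}=1-\bar\epsilon+\frac{N-2}{M-1}\bar\epsilon\le1$, so these indices together contribute at most $sN\bar\tau$. Hence

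$$\mathbb EJ\le\frac{N-1}{M-1}\,s\bar\epsilon+(\rho_2+s)N\bar\tau=D .$$

By (5) and (A2), $J$ is the product of $X$ and a variable independent of $X$. Thus $\mathbb E[J\mid X]\le DX$, and Jensen's inequality conditional on $X$ gives $\mathbb E\log(1+J)\le\mathbb E\log(1+DX)$. This proves (8).

To obtain (9), use $\epsilon_k\le\sqrt{\epsilon_k}$, $Q_{kk}\ge\lambda_{\min}(\mathbf Q)$, and $\mathbb E\log(1+DX)\le\log(1+D)$. Then substitute (6) and $P_2=N\rho_2(1+\rho_1M)$ into $D$. ∎

## APPENDIX C
## PROOF OF PROPOSITION 1

Use natural logarithms, take $k=1$, and put $\beta=b-1$. Let $n\to\infty$ through powers of two, with $P_1=n^2$ and $P_2=2n\beta$. The rounded values of (1) and (2) give codebooks of sizes $n$ and $2n$. Moreover,

$$\rho_2\to0,\qquad s=\frac{n\beta}{1+n^{-2}} .$$

The errors $\epsilon_2$ and $\tau_1$ are minima of $n$ and $2n$ independent uniform variables on $[0,1]$. Their means are $1/(n+1)$ and $1/(2n+1)$, and their second moments are at most $2/n^2$.

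Put $T_0=I_0(1+\gamma)$ and $T=(I_0+J)(1+\gamma_1^Q)$. Since $I_0\geq1$ and $\mathbb E\ln I_0\le\rho_2$,

$$2\Delta R\ge\mathbb E\ln(1+J)-\rho_2-\mathbb E\ln(T/T_0). \tag{14}$$

Here $p_{i1}+p_{i2}=1$, so phase invariance gives $\mathbb E[T\mid\mathbf a,\boldsymbol\Sigma]=T_0+Y$, where $Y=(\rho_2+\rho\sigma_2^2)|a_2|^2$ and $\mathbb EY=P_2\bar\tau\le\beta$. Conditional Jensen, the inequality $\ln(1+x)\le\sqrt x$, and Cauchy–Schwarz yield

$$\mathbb E\ln(T/T_0)\le\mathbb E\sqrt{Y/T_0}\le\sqrt{\beta\,\mathbb E[1/T_0]}\to0 .$$

The limit holds because $T_0\ge1+\rho\sigma_1^2|a_1|^2$, where $\rho\to\infty$ and $\sigma_1^2|a_1|^2$ is positive with a fixed law.

By (13),

$$\mathbb EJ=2\rho_2\bar\tau+s\big(\bar\epsilon+2\bar\tau(1-\bar\epsilon)\big)\to2\beta .$$

In dimension two, $|a_2|^2=\|\mathbf g_1\|^2\tau_1$ and $|\mathbf v_1^H\hat{\mathbf v}_2|^2=\epsilon_2$. Since $\rho_2\le2\rho\le n\beta$,

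$$J\le n\beta\,(1+\sigma_1^2+\sigma_2^2)\,\|\mathbf g_1\|^2\,(\epsilon_2+\tau_1).$$

The three random factors are independent, so $\mathbb EJ^2\le C\beta^2$ for an absolute constant $C$. Inserting $\ln(1+J)\ge J-J^2/2$ into (14) gives

$$\liminf 2\Delta R\ge2\beta-\tfrac12C\beta^2 .$$

For $\beta<2/C$, the right side exceeds $\beta$, and $\beta\ge\ln b$. ∎
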